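\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dg}{^{\circ}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\title[The centered maximal inequality in the plane]{The best constant in the centered maximal inequality for arbitrary measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$, we find the smallest constant that bounds the centered Hardy--Littlewood maximal operator over disks on $L^p(\R^2,\mu)$ for all measures $\mu$. It is the positive root of $(p-1)A^p-pA^{p-1}=3$, and for $p=2$ it equals $3$. This is smaller than the bound of Grafakos and Kinnunen: the weak-type constant in the plane is the Besicovitch number five, but the strong-type constant is governed by the number four. We also find the best constant for centered cubes in every dimension, and show that for Euclidean balls the Besicovitch bound is not optimal in any dimension $d\ge2$. The proof replaces covering lemmas by equilibrium weights and an inequality of Tur\'an type.
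\end{abstract}
\maketitle

\section{Introduction}

\subsection{The maximal inequality for general measures}
Let $X$ be a metric space whose closed balls $B(x,r)$ are compact, and let $\mu$ be a locally finite Borel measure on $X$. On the support of $\mu$, define
\[
 M_\mu f(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu .
\]
When $X=\R^d$, Besicovitch's covering theorem shows that $M_\mu$ is bounded on $L^p(\mu)$, $1<p<\infty$, with a constant independent of $\mu$. This uniformity is the main advantage of centered over uncentered averages, and it underlies the differentiation theory of measures. We study the best such constant,
\[
 C_p(X)=\sup_\mu\norm{M_\mu}_{L^p(\mu)\to L^p(\mu)} .
\]

For real $\sigma\ge1$, let $A_p(\sigma)$ be the unique positive solution of
\begin{equation}\label{eq:root}
 (p-1)A^p-pA^{p-1}=\sigma-1 .
\end{equation}
It increases strictly with $\sigma$. Also $A_p(1)=p'=p/(p-1)$ and $A_2(\sigma)=1+\sqrt\sigma$. Grafakos and Kinnunen \cite{GK} proved that $C_p(\R^d)\le A_p(\beta)$, where $\beta$ is the overlap in Besicovitch's theorem. This overlap is at least $\beta_d$, the largest number of unit vectors in $\R^d$ with pairwise angles greater than $60\dg$. Since $\beta_2=5$, their argument gives at best $A_p(5)$ in the plane. We show that the true constant is $A_p(4)$.

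\subsection{Main results}
Unless another metric is specified, $\R^d$ carries the Euclidean one.

\begin{theorem}\label{thm:main}
For every $1<p<\infty$,
\[
 C_p(\R^2)=A_p(4).
\]
In particular, $\norm{M_\mu f}_{L^2(\mu)}\le3\norm f_{L^2(\mu)}$ for every locally finite Borel measure on the plane, and $3$ cannot be lowered. There is a discrete set whose counting measure attains the supremum for all $p$ at once. The supremum is unchanged if $\mu$ is required to have a smooth positive density.
\end{theorem}

For cubes the answer can be given in all dimensions. Write $\ell^d_\infty$ for $\R^d$ with the maximum norm.

\begin{theorem}\label{thm:cubes}
For every $d\ge1$ and $1<p<\infty$, we have $C_p(\ell^d_\infty)=A_p(2^d)$.
\end{theorem}

Both upper bounds follow from one principle. Say that $X$ has \emph{property $T(\sigma)$} if, whenever finitely many balls $B_i=B(x_i,r_i)$ have a common point,
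\begin{equation}\label{eq:T}
 \Bigl(\sum_iw_i\Bigr)^2\le2\sigma\sum_{(i,j):\,x_j\in B_i}w_iw_j
 \qquad\text{for all }w_i\ge0 .
\end{equation}
The sum on the right is over ordered pairs and includes $i=j$.

\begin{theorem}\label{thm:general}
If $X$ has property $T(\sigma)$ for some $\sigma\ge1$, then $C_p(X)\le A_p(\sigma)$ for every $1<p<\infty$.
\end{theorem}

We prove that the plane has property $T(4)$. This property passes to nonnegatively curved surfaces, such as the sphere.

\begin{corollary}\label{cor:surfaces}
If $X$ is a complete connected Riemannian surface of nonnegative curvature, then $C_p(X)=A_p(4)$ for every $1<p<\infty$.
\end{corollary}

In Section~\ref{sec:comparison} we also prove that $A_p(2d)\le C_p(\R^d)<A_p(\beta_d)$ for all $d\ge2$. We do not determine $C_p(\R^d)$ for $d\ge3$. Nor do we determine the norm for Lebesgue measure itself when $d\ge2$; in the plane, Theorem~\ref{thm:main} gives only an upper bound for it.

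\subsection{Historical background}
On the line, Grafakos and Montgomery-Smith \cite{GM} showed that the uncentered maximal operator for Lebesgue measure has norm $A_p(2)$. Grafakos and Kinnunen \cite{GK} extended this bound to all measures, and proved the centered bound quoted above. For the centered operator and Lebesgue measure on $\R$, Melas \cite{Melas} found the weak-type $(1,1)$ constant $(11+\sqrt{61})/12$. Recently Madrid \cite{Madrid} proved that its $L^p$ norm is $p'$, by realizing finite martingales as centered averages on separated scales. That theorem is the starting point of the present paper. The case $d=1$ of Theorem~\ref{thm:cubes} shows that for other measures the centered norm can be as large as the uncentered constant $A_p(2)$.

In higher dimensions, Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel \cite{CHMNW} showed that the norm for Lebesgue measure exceeds $p'$ when $d\ge2$ and tends to $p'$ as $d\to\infty$. For general measures the endpoint problem was solved by Aldaz \cite{Aldaz}: the best weak-type $(1,1)$ constant valid for all measures is $\beta_d$ for Euclidean balls and $2^d$ for cubes. Thus the covering method is optimal at $p=1$. By Theorem~\ref{thm:main}, it is optimal for no $1<p<\infty$ in the plane. In fact $(p-1)C_p(\R^2)\to4$ as $p\to1$, while the weak-type constant is $5$. We know of no earlier exact strong-type constant for centered Euclidean balls in a fixed dimension $d\ge2$.

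The upper bound in Theorem~\ref{thm:cubes} also follows from the method of \cite{GK}; the new point there is sharpness. Our examples adapt the critical power on a union of $k$ rays. This is the extremal profile of \cite{GM} when $k=2$, and of Cichomski and Os\k{e}kowski \cite{CO} for the uncentered operator on a star. As in \cite{Madrid}, separation of scales lets centered balls reproduce the averages of the model. In the geometric part we use the weight-shifting argument of Motzkin and Straus \cite{MS}. The use of Tur\'an's theorem to estimate sums of random vectors goes back to Katona \cite{Katona}.

\subsection{Equilibrium weights and mutual inclusion}
A covering argument selects balls separately at each level of $M_\mu f$. In the plane it must allow five selected disks through one point. We instead put weights on all the maximizing balls simultaneously. A ball receives just enough weight to supply what its center still lacks after the contributions of the other balls. Brouwer's theorem produces such an equilibrium.

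It remains to bound the total weight of the balls through an arbitrary point. By \eqref{eq:T}, these balls contain many of one another's centers, and at the centers the equilibrium equations are known. To take the different levels into account, we attach a rectangle in an auxiliary plane to each ball and integrate \eqref{eq:T} over that plane. The heights of the rectangles solve an integral equation, chosen so that nothing is lost for the extremal profile.

Property $T(4)$ of the plane amounts to the inequality
\[
 \mathbb P\bigl(|Y-Y'|\le|Y|\bigr)\ge\tfrac18
\]
for independent, identically distributed, finitely valued planar vectors $Y,Y'$. The uniform distribution on the vertices of a regular pentagon gives only the value $1/5$. Long lacunary sequences on the four half-axes approach $1/8$, because of two distinct points on the same half-axis only the farther one has a disk containing the other. We show that there is not enough room for five such sequences.

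Section~\ref{sec:upper} proves Theorem~\ref{thm:general}, and Section~\ref{sec:disks} proves property $T(4)$. The examples are in Section~\ref{sec:stars}. Section~\ref{sec:proofs} deduces the remaining main results, and Section~\ref{sec:comparison} treats higher Euclidean dimensions.

\subsection{Notation and conventions}
The exponent $1<p<\infty$ is fixed. All balls are closed; open balls give the same maximal function. We write $u_+=\max(u,0)$, and $|R|$ for the area of a planar set $R$. Angles between vectors are measured in degrees.

\section{The upper bound}\label{sec:upper}

In this section $X$ has property $T(\sigma)$, and $A=A_p(\sigma)>1$. For $\tau,\lambda\ge0$, put
\begin{equation}\label{eq:U}
 U(\tau,\lambda)=\frac{A-1}{pA}\,\lambda^p-\frac{A^{p-1}-1}{p(p-1)}\,\tau^p .
\end{equation}
Equation \eqref{eq:root} gives $\sigma+A^{p-1}-1=(p-1)A^{p-1}(A-1)$, and hence
\begin{equation}\label{eq:Uidentity}
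 \frac{\sigma\tau^p}{p(p-1)}-U(\tau,\lambda)=\frac{A-1}{pA}\bigl(A^p\tau^p-\lambda^p\bigr).
\end{equation}
Since $(A-1)/A\le\log A\le(A^{p-1}-1)/(p-1)$, we also have
\begin{equation}\label{eq:Usign}
 U(\tau,\lambda)>0\quad\Longrightarrow\quad\tau<\lambda .
\end{equation}

\subsection{Reduction to finitely many atoms}

\begin{lemma}\label{lem:atoms}
If $\norm{M_\mu f}_{L^p(\mu)}\le A\norm f_{L^p(\mu)}$ for all finitely supported $\mu$ and all $f\ge0$, then $C_p(X)\le A$.
\end{lemma}

\begin{proof}
Let $\mu$ be locally finite and $0\le f\in L^p(\mu)$. Fix $o\in X$. For each $n\ge1$, choose a Borel map $\pi_n:B(o,n)\to X$ with finite range that moves no point by more than $1/n$. Let $\mu_n$ be the image of $\mu|_{B(o,n)}$. At each atom of $\mu_n$, let $f_n$ be the mean of $f$ over the corresponding fiber. Jensen's inequality gives $\norm{f_n}_{L^p(\mu_n)}\le\norm f_{L^p(\mu)}$.

For $\mu$-almost every $x$, the point $\pi_nx$ is an atom of $\mu_n$ for all large $n$. For fixed $r>0$ and large $n$,
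\[
 B(x,r)\subset\pi_n^{-1}\bigl(B(\pi_nx,r+2/n)\bigr)\subset B(x,r+4/n).
\]
Therefore the $\mu_n$-mean of $f_n$ over $B(\pi_nx,r+2/n)$ tends to the $\mu$-mean of $f$ over $B(x,r)$. It follows that $M_\mu f(x)\le\liminf_nM_{\mu_n}f_n(\pi_nx)$. Fatou's lemma completes the proof.
\end{proof}

\subsection{The equilibrium weights}
Let $\mu=\sum_{j=1}^nm_j\delta_{x_j}$, with distinct points $x_j$ and $m_j>0$, and let $f_j=f(x_j)\ge0$. Put
\[
 \lambda_j=M_\mu f(x_j),\qquad U_j=U(f_j,\lambda_j).
\]
There are only finitely many averages at $x_j$, so some ball $B_j$ centered at $x_j$ has average $\lambda_j$. Write $i\to j$ when $x_j\in B_i$. Then $j\to j$, and
\begin{equation}\label{eq:average}
 \sum_{j:\,i\to j}m_j(f_j-\lambda_i)=0,\qquad1\le i\le n .
\end{equation}

\begin{lemma}[Equilibrium]\label{lem:equilibrium}
There are numbers $\omega_1,\ldots,\omega_n\ge0$ such that
\begin{equation}\label{eq:equilibrium}
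 \sum_{i:\,i\to j}\omega_i(\lambda_i-f_j)_+\ge U_j,\qquad1\le j\le n .
\end{equation}
If $\omega_j>0$, then equality holds and $f_j<\lambda_j$.
\end{lemma}

\begin{proof}
Let $J=\{j:U_j>0\}$ and set $\omega_j=0$ for $j\notin J$. For those indices \eqref{eq:equilibrium} is automatic. For $j\in J$ we have $f_j<\lambda_j$ by \eqref{eq:Usign}, and we define
\[
 \Phi_j(\omega)=\frac1{\lambda_j-f_j}
 \Bigl(U_j-\sum_{i\ne j:\,i\to j}\omega_i(\lambda_i-f_j)_+\Bigr)_+ .
\]
This is a continuous map of the box $\prod_{j\in J}[0,U_j/(\lambda_j-f_j)]$ into itself. It has a fixed point by Brouwer's theorem, and any fixed point has the stated properties.
\end{proof}

\subsection{A family of rectangles}

\begin{lemma}\label{lem:rectangles}
Let $t>0$. There are a positive nonincreasing function $\phi$ on $(0,t]$ and a nonnegative function $H$ on $\R^2$ such that
\begin{equation}\label{eq:Hnorm}
 \int_{\R^2}H^2=\frac{2t^p}{p(p-1)},
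\end{equation}
and such that the rectangles $R(\tau,\lambda)=[\tau,\lambda]\times[0,\phi(\lambda)]$ satisfy
\begin{equation}\label{eq:Hrect}
 \int_{R(\tau,\lambda)}H\ge\phi(\lambda)U(\tau,\lambda)+t-\lambda,
 \qquad0\le\tau<\lambda\le t .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The heights.}
Consider the bounded, nonnegative, nonincreasing functions on $(0,\infty)$ that vanish on $(t,\infty)$. They form a complete space in the uniform metric. The map sending $\psi$ to
\[
 \lambda\longmapsto\frac{\ind_{(0,t]}(\lambda)}{A-1}\Bigl(At+\int_1^A\psi(\lambda u)\,\frac{du}u\Bigr)
\]
preserves this space. It is a contraction because $\log A<A-1$. Its fixed point $\psi$ is positive and continuous on $(0,t]$, where it satisfies
\begin{equation}\label{eq:psi}
 (A-1)\psi(\lambda)-\int_\lambda^{A\lambda}\psi(s)\,\frac{ds}s=At .
\end{equation}
The function
\[
 G(\lambda)=\int_\lambda^{A\lambda}\psi(s)\Bigl(\lambda-\frac sA\Bigr)\frac{ds}{s^2}
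\]
is locally Lipschitz. For almost every $\lambda\in(0,t)$,
\[
 G'(\lambda)=\int_\lambda^{A\lambda}\psi(s)\,\frac{ds}{s^2}-\frac{A-1}A\,\frac{\psi(\lambda)}\lambda .
\]
So \eqref{eq:psi} says that $G-\lambda G'=t$, or $(G/\lambda)'=-t/\lambda^2$. Since $G(t)=0$, we get $G(\lambda)=t-\lambda$. Put $\phi(s)=s^{-p}\psi(s)$, which is positive and nonincreasing on $(0,t]$. We have shown that
\begin{equation}\label{eq:volterra}
 \int_\lambda^t\phi(s)\Bigl(\lambda-\frac sA\Bigr)_+s^{p-2}\,ds=t-\lambda,\qquad0<\lambda\le t .
\end{equation}

\smallskip
\emph{Step 2. The function $H$.}
Define
\[
 H=\int_0^t\ind_{R(s/A,\,s)}\,s^{p-2}\,ds .
\]
For $\lambda\le s$, the rectangles $R(\lambda/A,\lambda)$ and $R(s/A,s)$ meet in a set of area $\phi(s)(\lambda-s/A)_+$. By Tonelli's theorem, symmetry, and \eqref{eq:volterra},
\[
 \int_{\R^2}H^2=2\int_0^t(t-\lambda)\lambda^{p-2}\,d\lambda=\frac{2t^p}{p(p-1)} .
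\]

\smallskip
\emph{Step 3. General rectangles.}
Fix $0\le\tau<\lambda\le t$, and let $e(s)=(\tau-s/A)_+-(\tau-s)_+$. Then $e\ge0$ and
\[
 \int_0^\infty e(s)s^{p-2}\,ds=\frac{A^{p-1}-1}{p(p-1)}\,\tau^p .
\]
The number $e(s)$ is the length of the part of $[s/A,s]$ to the left of $\tau$. Consequently,
\[
 |R(\tau,\lambda)\cap R(s/A,s)|=
 \begin{cases}
  \phi(\lambda)\bigl(s-s/A-e(s)\bigr),&0<s\le\lambda,\\[2pt]
  \phi(s)\bigl((\lambda-s/A)_+-e(s)\bigr),&\lambda<s\le t .
 \end{cases}
\]
In the second case $\phi(s)e(s)\le\phi(\lambda)e(s)$. Integrating against $s^{p-2}\,ds$ and using \eqref{eq:volterra}, we obtain
\[
 \int_{R(\tau,\lambda)}H\ge\phi(\lambda)\Bigl(\frac{A-1}{pA}\lambda^p-\int_0^\infty e(s)s^{p-2}\,ds\Bigr)+t-\lambda .
\]
The expression in parentheses is $U(\tau,\lambda)$.
\end{proof}

\subsection{The overlap estimate}
The next lemma takes the place of a covering theorem.

\begin{lemma}\label{lem:overlap}
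For every $z\in X$ and $t\ge0$, the weights of Lemma~\ref{lem:equilibrium} satisfy
\begin{equation}\label{eq:overlap}
 \sum_{i:\,z\in B_i}\omega_i(t-\lambda_i)_+\le\frac{\sigma t^p}{p(p-1)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t>0$. Take $\phi$ and $H$ from Lemma~\ref{lem:rectangles}, and let
\[
 I=\{i:z\in B_i,\ \omega_i>0,\ \lambda_i\le t\}.
\]
For $i\in I$ we have $0\le f_i<\lambda_i\le t$, so we may define
\[
 R_i=R(f_i,\lambda_i),\qquad N=\sum_{i\in I}\omega_i\ind_{R_i},\qquad
 D=\sum_{j\in I}\omega_j\phi(\lambda_j)U_j .
\]
The balls $B_i$, $i\in I$, all contain $z$. For each $y\in\R^2$, apply \eqref{eq:T} to them with $w_i=\omega_i\ind_{R_i}(y)$, and integrate in $y$. Since $|R_i\cap R_j|\le\phi(\lambda_j)(\lambda_i-f_j)_+$, this gives
\begin{align}
 \frac1{2\sigma}\int N^2
 &\le\sum_{i,j\in I:\,i\to j}\omega_i\omega_j|R_i\cap R_j|\notag\\
 &\le\sum_{j\in I}\omega_j\phi(\lambda_j)\sum_{i:\,i\to j}\omega_i(\lambda_i-f_j)_+=D .\label{eq:energy}
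\end{align}
The last step uses equality in \eqref{eq:equilibrium}, which holds for every $j\in I$. Now \eqref{eq:Hrect}, \eqref{eq:energy}, and \eqref{eq:Hnorm} yield
\[
 D+\sum_{j\in I}\omega_j(t-\lambda_j)\le\int NH
 \le\frac1{2\sigma}\int N^2+\frac\sigma2\int H^2
 \le D+\frac{\sigma t^p}{p(p-1)} .
\]
Subtracting $D$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
\begin{proof}
By Lemma~\ref{lem:atoms}, it suffices to treat the finitely supported case set up above. Apply \eqref{eq:overlap} with $z=x_j$ and $t=f_j$, and subtract \eqref{eq:equilibrium}. By \eqref{eq:Uidentity},
\[
 \sum_{i:\,i\to j}\omega_i(f_j-\lambda_i)
 \le\frac{\sigma f_j^p}{p(p-1)}-U_j=\frac{A-1}{pA}\bigl(A^pf_j^p-\lambda_j^p\bigr).
\]
Multiply by $m_j$ and sum over $j$. The left side vanishes by \eqref{eq:average}. Hence $\sum_jm_j\lambda_j^p\le A^p\sum_jm_jf_j^p$.
\end{proof}

\section{Disks with a common point}\label{sec:disks}

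\subsection{Balanced configurations}
For $x,y\in\R^d$, let
\[
 \kappa(x,y)=\ind_{\{|x-y|\le|x|\}}+\ind_{\{|x-y|\le|y|\}} .
\]
In particular $\kappa(x,x)=2$. A \emph{balanced configuration} is a nonempty finite set $V\subset\R^d$ with weights $w_v>0$, such that $\kappa(u,v)\le1$ for distinct $u,v\in V$, and
\begin{equation}\label{eq:balanced}
 2w_v+\sum_{u\sim v}w_u=1,\qquad v\in V .
\end{equation}
Here $u\sim v$ means that $\kappa(u,v)=1$, and we regard $V$ as a graph with this adjacency. Write $w(S)=\sum_{v\in S}w_v$ and $W=w(V)$. The following reduction is the argument of Motzkin and Straus \cite{MS}.

\begin{lemma}\label{lem:balanced}
If $W\le\sigma$ for every balanced configuration in $\R^d$, then $\R^d$ has property $T(\sigma)$.
\end{lemma}

\begin{proof}
Suppose that the balls $B(x_i,r_i)$ contain the origin, and put $\kappa_{ij}=\kappa(x_i,x_j)$. Since $r_i\ge|x_i|$,
\[
 \sum_{i,j}\kappa_{ij}w_iw_j\le2\sum_{(i,j):\,x_j\in B_i}w_iw_j .
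\]
By optimizing over positive multiples of $w$, we see that it suffices to prove
\[
 E(w):=2\sum_iw_i-\sum_{i,j}\kappa_{ij}w_iw_j\le\sigma\qquad\text{for all }w\ge0 .
\]
Since $\kappa_{ij}\ge0$ and $\kappa_{ii}=2$, the function $E$ attains a positive maximum. Choose a maximizer with smallest support. Differentiation gives $\sum_i\kappa_{ij}w_i=1$ for each $j$ in the support, so $E(w)=\sum_iw_i$.

If $\kappa_{ij}=2$ for two distinct indices in the support, then $E$ is constant when weight is moved from $i$ to $j$. Indeed, the linear term vanishes, and so does $\kappa_{ii}+\kappa_{jj}-2\kappa_{ij}$. This would produce a maximizer with smaller support. Hence the support is a balanced configuration, and $E(w)=W\le\sigma$.
\end{proof}

We record some facts about a balanced configuration. If $0\in V$, then $0$ is adjacent to every other vertex, and \eqref{eq:balanced} gives $W\le1$. So we may assume $0\notin V$. Put $t_v=\log|v|$. If $u$ and $v$ make an angle $\theta$, then $|u-v|\le|u|$ exactly when $|v|/|u|\le2\cos\theta$. Thus, for distinct $u,v\in V$,
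\begin{align}
 2\cos\theta&<e^{|t_u-t_v|}&&\text{always},\label{eq:separated}\\
 2\cos\theta&<e^{-|t_u-t_v|}&&\text{if }u\not\sim v .\label{eq:nonadjacent}
\end{align}
In particular, nonadjacent vertices make an angle greater than $60\dg$.

Let $S$ be an independent set, maximal under inclusion. For $v\notin S$, let $\deg_Sv\ge1$ be the number of its neighbors in $S$. Summing \eqref{eq:balanced} over $S$ gives
\begin{equation}\label{eq:sumS}
 \#S=2w(S)+\sum_{v\notin S}w_v\deg_Sv\ge W+w(S).
\end{equation}

\subsection{The planar inequality}

\begin{proposition}\label{prop:plane}
The Euclidean plane has property $T(4)$.
\end{proposition}

\begin{proof}
Let $V\subset\R^2\setminus\{0\}$ be balanced. We must show that $W\le4$. Choose an independent set $S$ of largest weight. It is maximal under inclusion, and $\#S\le5$ by \eqref{eq:nonadjacent}. If $\#S\le4$, then \eqref{eq:sumS} finishes the proof. Assume from now on that $\#S=5$.

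\smallskip
\emph{Step 1. Reduction to a counting problem.}
For $s\in S$, let $K_s$ consist of $s$ and the vertices whose only neighbor in $S$ is $s$. Put
\[
 n_s=\#K_s,\qquad u_s=w(K_s\setminus\{s\}).
\]
Any member of $K_s$ can replace $s$ in $S$, so its weight is at most $w_s$. Hence $u_s\le(n_s-1)w_s$. Also $2w_s+u_s\le1$ by \eqref{eq:balanced}. Together these give $u_s\le(n_s-1)/(n_s+1)$.

Every vertex outside the sets $K_s$ has at least two neighbors in $S$. So the identity in \eqref{eq:sumS} yields $5\ge2W-\sum_su_s$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
 \sum_{s\in S}\frac{n_s-1}{n_s+1}\le3 .
\end{equation}

\smallskip
\emph{Step 2. The available angles.}
The directions of the points of $S$ divide the circle into five arcs. Each is longer than $60\dg$, and the five excesses add up to $60\dg$. Let $a_s$ be the sum of the excesses of the two arcs that meet at $s$. Then
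\begin{equation}\label{eq:anglesum}
 0<a_s<60\dg,\qquad\sum_{s\in S}a_s=120\dg .
\end{equation}

Fix $s$, and write $a=a_s$ and $n=n_s$. Let $y,y'\in S$ be the points immediately before and after $s$ in angular order. A point $v\in K_s$ makes an angle greater than $60\dg$ with each point of $S\setminus\{s\}$. The three arcs not meeting $s$ are shorter than $120\dg$, so the direction of $v$ lies in the arc from $y$ to $y'$ through $s$. Its angles with $y$ and $y'$ are thus
\[
 60\dg+\alpha_v\quad\text{and}\quad60\dg+a-\alpha_v,\qquad\text{where }0<\alpha_v<a .
\]
For $0\le\alpha<30\dg$, put
\[
 \ell(\alpha)=-\log\bigl(2\cos(60\dg+\alpha)\bigr).
\]
This function is increasing and convex, and $\ell(0)=0$. By \eqref{eq:nonadjacent},
\begin{equation}\label{eq:radial}
 |t_v-t_y|<\ell(\alpha_v),\qquad|t_v-t_{y'}|<\ell(a-\alpha_v),
\end{equation}
each inequality being valid when the argument of $\ell$ is less than $30\dg$.

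\smallskip
\emph{Step 3. Two packing bounds.}
For $0<b<30\dg$ and $q>0$, set
\[
 F_q(b)=(2\cos b)^q\cdot2\cos(60\dg+b).
\]
We claim that
\begin{align}
 a\le b\ \text{ and }\ n\ge2\quad&\Longrightarrow\quad F_{n-1}(b)<1,\label{eq:pack1}\\
 a\le2b\ \text{ and }\ n\ge2m+1\quad&\Longrightarrow\quad F_{m/2}(b)<1,\qquad m=1,2,\ldots.\label{eq:pack2}
\end{align}

Suppose $a\le b$. Convexity gives $\ell(\alpha)+\ell(a-\alpha)\le\ell(a)\le\ell(b)$. Averaging the two inequalities in \eqref{eq:radial}, we find that every $t_v$, $v\in K_s$, lies at distance less than $\ell(b)/2$ from $(t_y+t_{y'})/2$. Two distinct points of $K_s$ make an angle at most $b$. By \eqref{eq:separated}, their values $t_v$ differ by more than $\log(2\cos b)$. Hence $(n-1)\log(2\cos b)<\ell(b)$, which is \eqref{eq:pack1}.

Suppose next that $a\le2b$ and $n\ge2m+1$. After interchanging $y$ and $y'$ if necessary, at least $m+1$ points of $K_s$ have $\alpha_v\le b$. For these points $|t_v-t_y|<\ell(b)$, and again the values $t_v$ differ by more than $\log(2\cos b)$. Hence $m\log(2\cos b)<2\ell(b)$, which is \eqref{eq:pack2}.

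\smallskip
\emph{Step 4. Conclusion.}
We have
\begin{align*}
 F_1(15\dg)&=4\cos15\dg\sin15\dg=1,&
 F_{3/2}(16\dg)&>1.9^{3/2}\cdot0.48>1,\\
 F_2(20\dg)&>1.87^2\cdot0.34>1,&
 F_3(24\dg)&>1.82^3\cdot0.2>1 .
\end{align*}
Apply \eqref{eq:pack1} for $n=2,3,4$, and \eqref{eq:pack2} with $m=2,3,4$ for larger $n$. This gives the second row of the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
 n&2&3&4&5,\,6&7,\,8&\ge9\\\hline
 a\text{ is greater than}&15\dg&20\dg&24\dg&30\dg&32\dg&40\dg\\
 (n-1)/(n+1)\text{ is at most}&1/3&1/2&3/5&5/7&7/9&1
\end{array}
\]
In every case, and trivially when $n=1$,
\[
 \frac{n_s-1}{n_s+1}\le\frac{a_s}{40\dg} .
\]
Summing over $s$ and using \eqref{eq:anglesum} proves \eqref{eq:goal}. Lemma~\ref{lem:balanced} now gives the proposition.
\end{proof}

\section{Lacunary stars}\label{sec:stars}

In this section $\norm\cdot$ is any norm on $\R^d$, and $v_1,\ldots,v_k$, $k\ge2$, are unit vectors such that
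\begin{equation}\label{eq:obtuse}
 \norm{v_a-sv_b}>1\qquad\text{for all }a\ne b\text{ and }s>0 .
\end{equation}
We place $n$ points on each of the corresponding rays. A centered ball will then contain an initial segment of its own ray and any prescribed shorter initial segment of the other rays.

\begin{lemma}\label{lem:star}
For each $n\ge1$ there are numbers $0<\rho_0<\cdots<\rho_n$ with the following property. Let $Z_n=\{\rho_iv_b:1\le i\le n,\ 1\le b\le k\}$. For $0\le m<l\le n$ and $1\le a\le k$,
\begin{equation}\label{eq:incidence}
 Z_n\cap B(\rho_lv_a,\rho_l+2\rho_m)
 =\{\rho_iv_a:1\le i\le l\}\cup\{\rho_iv_b:b\ne a,\ 1\le i\le m\},
\end{equation}
and no point of $Z_n$ lies on the boundary of this ball.
\end{lemma}

\begin{proof}
Start with $\rho_n=1$. Given $\rho_n,\ldots,\rho_{m+1}$, choose $0<\rho_m<\rho_{m+1}/4$ so small that
\[
 \rho_l+2\rho_m<\norm{\rho_lv_a-\rho_iv_b}\qquad\text{for all }i,l>m\text{ and }a\ne b .
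\]
This is possible by \eqref{eq:obtuse}, and it excludes the unwanted points of the other rays. On the same ray, $i>l$ gives $\rho_i-\rho_l>3\rho_l>\rho_l+2\rho_m$. Finally, every point listed on the right of \eqref{eq:incidence} is within distance $\rho_l+\rho_m$ of the center.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\mu_n$ be counting measure on $Z_n$, and let $f_n(\rho_iv_b)=i^{-1/p}$. Then
\[
 \liminf_{n\to\infty}\frac{\norm{M_{\mu_n}f_n}_{L^p(\mu_n)}}{\norm{f_n}_{L^p(\mu_n)}}\ge A_p(k).
\]
This remains true if only the balls in \eqref{eq:incidence} are allowed in the maximal function.
\end{lemma}

\begin{proof}
Put $A=A_p(k)$. At the point $\rho_lv_a$, use the ball with $m=\lfloor lA^{-p}\rfloor<l$. The average of $f_n$ over it is $\gamma_l\,l^{-1/p}$, where
\[
 \gamma_l=l^{1/p}\,\frac{\sum_{i=1}^{l}i^{-1/p}+(k-1)\sum_{i=1}^{m}i^{-1/p}}{l+(k-1)m}
\]
does not depend on $n$. As $l\to\infty$, equation \eqref{eq:root} gives
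\[
 \gamma_l\longrightarrow p'\,\frac{1+(k-1)A^{1-p}}{1+(k-1)A^{-p}}
 =p'\,\frac{(p-1)(A-1)}{p(A-1)/A}=A .
\]
The $p$-th power of the norm ratio is at least $\sum_{l\le n}\gamma_l^pl^{-1}\big/\sum_{l\le n}l^{-1}$. Because the harmonic series diverges, this tends to $A^p$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Theorem~\ref{thm:general} and Proposition~\ref{prop:plane} give $C_p(\R^2)\le A_p(4)$. The four vectors $\pm e_1,\pm e_2$ satisfy \eqref{eq:obtuse}, so Lemma~\ref{lem:lower} gives the reverse inequality.

The sets $Z_n$ do not depend on $p$. They lie in the unit disk, and the balls in \eqref{eq:incidence} have radii less than $2$. Hence those balls are unaffected by the other pieces of the discrete set $\bigcup_{n\ge1}(10ne_1+Z_n)$. For counting measure on this set, the maximal operator therefore has norm $A_p(4)$ for every $p$.

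To obtain smooth densities, fix $n$. Replace each atom of $\mu_n$ by a smooth probability density supported within distance $\delta$ of it. Extend $f_n$ by a constant to each of these $\delta$-disks, and by zero elsewhere. No atom lies on the boundary of a ball in \eqref{eq:incidence}. So for small $\delta$, the averages used in Lemma~\ref{lem:lower} are unchanged, even if the centers move by $\delta$. Now add a constant $\eta>0$ to the density. As $\eta\to0$, these averages converge uniformly and the norm of $f_n$ converges. Thus smooth positive densities give the same lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubes}}
\begin{proof}
Consider cubes $B(x_i,r_i)$ containing the origin. Assign each center to one closed orthant containing it. Two centers in the same orthant satisfy
\[
 \norm{x_i-x_j}_\infty\le\max\bigl(\norm{x_i}_\infty,\norm{x_j}_\infty\bigr),
\]
so one of the two cubes contains the center of the other. If $W_O$ is the weight assigned to the orthant $O$, then
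\[
 2\sum_{(i,j):\,x_j\in B_i}w_iw_j\ge\sum_OW_O^2\ge2^{-d}\Bigl(\sum_iw_i\Bigr)^2 .
\]
This is property $T(2^d)$, and Theorem~\ref{thm:general} gives the upper bound. Distinct vectors $v,v'\in\{-1,1\}^d$ satisfy $\norm{v-sv'}_\infty=1+s$ for $s>0$. Lemma~\ref{lem:lower} with $k=2^d$ gives the lower bound.
\end{proof}

\subsection{Proof of Corollary \ref{cor:surfaces}}
\begin{proof}
Suppose that the balls $B_i=B(x_i,r_i)$ contain $z$. Write $x_i=\exp_z\xi_i$ with $|\xi_i|=\dist(z,x_i)\le r_i$. Toponogov's hinge theorem \cite[Chapter~2]{CE} states that, in nonnegative curvature, $\dist(x_i,x_j)\le|\xi_i-\xi_j|$. The Euclidean disks $B(\xi_i,r_i)\subset T_zX$ contain the origin, and $\xi_j\in B(\xi_i,r_i)$ implies $x_j\in B_i$. Thus $X$ inherits property $T(4)$ from the plane, and $C_p(X)\le A_p(4)$.

For the lower bound, place $Z_n$ in a tangent plane and consider counting measure on $\exp_z(\varepsilon Z_n)$. As $\varepsilon\to0$, the mutual distances divided by $\varepsilon$ tend to the Euclidean ones. The inclusions and exclusions in \eqref{eq:incidence} are strict, so they persist for small $\varepsilon$. Lemma~\ref{lem:lower} then applies.
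\end{proof}

\section{Comparison with the Besicovitch bound}\label{sec:comparison}

A regular pentagon in the first coordinate plane, together with $\pm e_3,\ldots,\pm e_d$, shows that $\beta_d\ge2d+1$ for $d\ge2$. This gap is enough to improve the covering bound in every such dimension.

\begin{proposition}\label{prop:higher}
For each $d\ge2$ there is $\sigma_d<\beta_d$ such that
\[
 A_p(2d)\le C_p(\R^d)\le A_p(\sigma_d)<A_p(\beta_d),\qquad1<p<\infty .
\]
\end{proposition}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower} for the vectors $\pm e_1,\ldots,\pm e_d$.

For the upper bound, let $V\subset\R^d\setminus\{0\}$ be balanced. Every vertex belongs to a maximal independent set, which has at most $\beta_d$ elements. Hence \eqref{eq:sumS} gives
\begin{equation}\label{eq:smallweights}
 w_v\le\beta_d-W,\qquad v\in V .
\end{equation}

At most $2d$ unit vectors in $\R^d$ have pairwise angles of at least $90\dg$ \cite{Rankin}. By compactness, there is $\theta_d\in(60\dg,90\dg)$ such that among any $2d+1$ unit vectors, two make an angle at most $\theta_d$. We use the Motzkin--Straus theorem \cite{MS} in the following form: in a graph with independence number at most $k$, the sum of $w_uw_v$ over ordered pairs of equal or adjacent vertices is at least $W^2/k$. It gives
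\[
 \frac{W^2}{2d}\le\sum_{(u,v):\,\angle(u,v)\le\theta_d}w_uw_v .
\]
By \eqref{eq:balanced}, the pairs with $\kappa(u,v)\ge1$ contribute at most $W$. For the remaining pairs, \eqref{eq:nonadjacent} gives $|t_u-t_v|<-\log(2\cos\theta_d)$. Distinct points $u,u'\in V$ satisfy $|u-u'|>\min(|u|,|u'|)$, since $\kappa(u,u')\le1$. By comparing volumes, for each $v$ there are at most $L$ such points $u$, where $L$ depends only on $d$. With \eqref{eq:smallweights}, we obtain
\[
 \frac{W^2}{2d}\le W+L(\beta_d-W)W,
 \qquad\text{that is,}\qquad
 W\le\sigma_d:=\beta_d-\frac{\beta_d-2d}{1+2dL} .
\]
Lemma~\ref{lem:balanced} and Theorem~\ref{thm:general} complete the proof.
\end{proof}

The lower bound $A_p(2d)$ is exact for $d=1$ and $d=2$, but it cannot be exact in all dimensions. Take counting measure on the origin together with $\beta_d$ unit vectors at pairwise angles greater than $60\dg$, and let $f=\ind_{\{0\}}$. Then $M_\mu f\ge1/2$ at each of these vectors, so $C_p(\R^d)\ge\beta_d^{1/p}/2$. The right side grows exponentially with $d$, while $A_p(2d)$ has order $d^{1/p}$. We do not know in which dimension the star on the coordinate axes first ceases to be extremal.

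\end{document}
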